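# An elementary proof of the Ivey–Landsberg isometric embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivey and Landsberg, extending work of Cartan and of Berger, Bryant and Griffiths, characterized the quasi-κ-curved $n$-manifolds whose local isometric embeddings in codimension $n-1$ depend on $n^2-n$ functions of one variable. We give a short, self-contained proof without Cartan–Kähler theory. In suitable frames the Codazzi equation is a single formula. One component of it gives necessity. For sufficiency it factors into decomposable 2-forms, which we integrate by Picard iteration.

## 1. The theorem

For a symmetric bilinear map $B$ with values in a Euclidean space, put
$$\gamma(B)(X,Y,V,W)=\langle B(X,V),B(Y,W)\rangle-\langle B(X,W),B(Y,V)\rangle .$$
Throughout, $(M^n,g)$ is a smooth *quasi-κ-curved* manifold with $n\ge3$. This means that its curvature tensor is
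$$R=(\kappa+1)\gamma(g)-\gamma(Q)\tag{1}$$
for a smooth positive definite form $Q$. An *embedding* is a local isometric embedding of $M$ into the simply connected space form $\bar M^{2n-1}$ of curvature $\kappa+1$. Put $N=n^2-n$.

Theorem A of Ivey and Landsberg [IL] states that embeddings exist and depend on $N$ functions of one variable if and only if $\nabla Q$ is symmetric and equals $L\cdot Q$ for a 1-form $L$. That is,
$$(\nabla_XQ)(Y,V)=L(X)Q(Y,V)+L(Y)Q(X,V)+L(V)Q(X,Y).\tag{2}$$

We prove this with the $N$ functions made explicit. By the Gauss equation, the second fundamental form of an embedding at $x$, written in an orthonormal normal frame, belongs to
$$\mathcal G_x=\{\alpha\in S^2T_x^*M\otimes\mathbb R^{n-1}:\gamma(\alpha)=-\gamma(Q)\}.$$
Lemma 1 shows that $\mathcal G_x$ is a manifold of dimension $N$. It also attaches to each $\alpha\in\mathcal G_x$ a coframe $\tau_1,\dots,\tau_n$, unique up to order and signs.

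Fix a regular curve $\sigma$ with $\sigma(0)=p$. A *datum* along $\sigma$ is a smooth germ $t\mapsto\alpha(t)\in\mathcal G_{\sigma(t)}$, so it consists of $N$ arbitrary functions of $t$. It is *noncharacteristic* if the numbers $|\tau_i(\dot\sigma(0))|$ are distinct. An embedding *realizes* it if $\alpha(t)$ is its second fundamental form along $\sigma$ in a parallel orthonormal normal frame. Along a generic curve, every embedding realizes a noncharacteristic datum, unique up to a constant element of $O(n-1)$.

**Theorem.** *Let $p\in M$.*

**(a)** *If (2) holds near $p$, every noncharacteristic datum is realized by a germ of a smooth embedding, unique up to an isometry of $\bar M$. The embedding is analytic if $g$, $Q$, $\sigma$ and the datum are.*

**(b)** *If (2) fails at $p$ for every $L$, the second fundamental forms of embeddings at $p$ lie in a nowhere dense analytic subset of $\mathcal G_p$.*

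**(c)** *Let $d_k$ be the Hausdorff dimension of the set of $k$-jets of embeddings at $p$. In case (a), $d_k=Nk+O(1)$. In case (b), $\limsup d_k/k<N$.*

Parts (a) and (b) are the two directions of Theorem A. Part (c) is a supplement: when (2) fails, no other parametrization of the embeddings can produce $N$ free functions.

### Earlier proofs and what is new

Cartan [C] treated space forms. Berger, Bryant and Griffiths [BBG] treated $\kappa=-1$. Ivey and Landsberg [IL, §2] corrected a computation in [BBG] and extended the argument to all $\kappa$. This is the only proof of the full theorem known to me. It computes the torsion of a Pfaffian system, takes the analysis of the torsion and tableau from [BBG], and applies Cartan's test and the Cartan–Kähler theorem. Dincă [D] gives an involutive system in conjugate coordinates for quadrics in complex Euclidean space. Smooth solutions of involutive hyperbolic systems in general are the subject of Yang's memoir [Y].

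What is new here is the proof. Both directions come from formula (4) below. Its factorization (7) replaces the tableau, the characters and Cartan's test. A contraction argument (Lemma 2) replaces the Cartan–Kähler and Cauchy–Kovalevskaya theorems, and it handles smooth data as well as analytic data. No result of the papers above is assumed.

Several ingredients are classical. Lemma 1 is Cartan's, with Moore's proof [M2]. For space forms, our frames and coordinates are those of [M1]. Lemma 2 is in the spirit of Darboux's integrability theorems. Its plan, to solve part of a system by iteration and then show that the remaining error vanishes, is also used by Benfield, Jenssen and Kogan [BJK].

## 2. The Gauss equation

Adjoin to $\mathbb R^{n-1}$ an orthogonal unit vector $\epsilon$, and put $\beta=\alpha+Q\epsilon$.

**Lemma 1.** *We have $\alpha\in\mathcal G_x$ if and only if*
$$\beta=\sum_i\tau_i\otimes\theta_i\;\xi_i,\qquad \tau_i=\theta_i/v_i,\qquad v_i=\langle\xi_i,\epsilon\rangle>0,\tag{3}$$
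*where $(\theta_i)$ is dual to a $Q$-orthonormal basis $e=(e_i)$, and $\xi=(\xi_i)$ is an orthonormal basis of $\mathbb R^{n-1}\oplus\mathbb R\epsilon$. The pair $(e,\xi)$ is unique up to order and the signs of the $e_i$. Locally it depends analytically on $(\alpha,Q)$.*

Thus $\mathcal G_x$ is locally parametrized by $(e,\xi)\in O(n)\times O(n)$, and has dimension $N$.

*Proof.* The Gauss equation says that $\langle\beta(X,Y),\beta(V,W)\rangle$ is totally symmetric. Every form (3) has this property and has $\epsilon$-component $Q$.

Conversely, choose $X$ so that $\beta_X=\beta(X,\cdot)$ has maximal rank, and suppose $\beta_XY=0$. Then $\beta(Y,Y)\in\operatorname{im}\beta_X$, since otherwise $\beta_{X+sY}$ would have larger rank for small $s\neq0$. By total symmetry, $\beta(Y,Y)$ is also orthogonal to $\operatorname{im}\beta_X$. So it vanishes, whence $Q(Y,Y)=0$ and $Y=0$. Thus $\beta_X$ is invertible.

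Put $S_Y=\beta_Y\beta_X^{-1}$. Total symmetry gives $S_Y^*S_V=S_V^*S_Y$. Since $S_X$ is the identity, the $S_Y$ are symmetric and commute. Let $(\xi_i)$ be a common orthonormal eigenbasis, with eigenvalues $\lambda_i(Y)$. The symmetric form
$$\langle\beta(Y,V),\xi_i\rangle=\lambda_i(Y)\langle\beta_XV,\xi_i\rangle$$
has rank at most one. After changing signs of the $\xi_i$, we get $\beta=\sum\phi_i^2\xi_i$ for linear forms $\phi_i$. As $Q=\sum v_i\phi_i^2$ is positive definite, the $\phi_i$ are independent and $v_i>0$. Take $\theta_i=\sqrt{v_i}\,\phi_i$.

Finally, the vectors $\beta(e_i,e_i)=\xi_i/v_i$ are distinct. So a generic component of $\beta$ has simple eigenvalues relative to $Q$, with eigenvectors $e_i$. This gives uniqueness and analytic dependence. ∎

## 3. The Codazzi equation

Let $P$ be the manifold of tuples $(x,y,I,e,\xi)$, where:

- $x\in M$, $y\in\bar M$, and $I:T_xM\to T_y\bar M$ is a linear isometric injection;
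- $e$ and $\xi$ are as in Lemma 1, with $\mathcal N=(\operatorname{im}I)^\perp$ in place of $\mathbb R^{n-1}$.

At each point of $P$, formula (3) defines an $\mathcal N$-valued solution $\alpha$ of the Gauss equation. We regard $\alpha$ as the 1-form $\alpha(dx,\cdot)$ on $P$, and treat $\beta,Q,\theta_i,\tau_i$ likewise.

Pull back $TM$ and $T\bar M$ to $P$ with their Levi-Civita connections. Give $\mathcal N$ the projected connection, and declare $\epsilon$ parallel. Define 1-forms by
$$\varphi=dy-I\,dx,\qquad\psi=\nabla I-\alpha,\qquad\nabla e_j=\sum_i\Gamma_{ij}e_i,\qquad\nabla\xi_j=\sum_i\eta_{ij}\xi_i .$$
Here $\eta_{ij}=-\eta_{ji}$. The forms $\theta$, $\varphi$, $\psi$, $(\Gamma_{ij})_{i<j}$ and $(\eta_{ij})_{i<j}$ measure successively the variations of $x$, $y$, $I$, $e$ and $\xi$. Their independent components therefore form a coframe on $P$.

By Lemma 1, an embedding $f$ has a smooth local lift $(x,f,df,e,\xi)$ to $P$ on which $\varphi=\psi=0$. Conversely, a local section of $P\to M$ on which $\varphi=\psi=0$ is the lift of an embedding.

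Let $K=d^\nabla\alpha$, computed with the connection of $\mathcal N$. The usual derivation of the Gauss and Codazzi equations gives, modulo $\varphi$ and $\psi$,
$$d^\nabla\varphi\equiv-\alpha\wedge dx=0,\qquad d^\nabla\psi\equiv-K .$$
Indeed, $d^\nabla\nabla I=\bar RI-IR$. The component of $d^\nabla\psi$ in $\operatorname{im}I$ is then the Gauss equation, which holds identically on $P$. The normal component has no curvature term, because $\bar M$ has constant curvature.

So the ideal $\mathcal I$ generated by the components of $\varphi,\psi,K$ is also generated by the components of $\varphi,\psi$ and their differentials. Hence **$\mathcal I$ is closed under $d$**, and it vanishes on lifts of embeddings.

To compute $K$, write
$$C_{kij}=(\nabla_{e_k}Q)(e_i,e_j),\qquad T_j=(d^\nabla Q)e_j=\sum_{k,i}C_{kij}\,\theta_k\wedge\theta_i .$$
By (3), $\beta e_j=\tau_j\xi_j$. Therefore
$$Ke_j+T_j\epsilon=(d^\nabla\beta)e_j=d^\nabla(\tau_j\xi_j)+\beta\wedge\nabla e_j .$$
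The components $K_{ij}=\langle Ke_j,\xi_i\rangle$ are thus
$$\boxed{K_{ij}=\delta_{ij}\,d\tau_j+\eta_{ij}\wedge\tau_j+\tau_i\wedge\Gamma_{ij}-v_iT_j}\tag{4}$$
with no summation. Since $K$ is orthogonal to $\epsilon$, we have $\sum_iv_iK_{ij}=0$. So the diagonal components are combinations of the others.

Finally, differentiating $Q(e_i,e_j)=\delta_{ij}$ gives
$$\Gamma_{ij}+\Gamma_{ji}=-\sum_kC_{kij}\theta_k.\tag{5}$$

## 4. Necessity: proof of (b)

On the lift of an embedding, the equations $K_{12}(e_1,e_3)=0$ and $K_{21}(e_2,e_3)=0$ read
$$\Gamma_{12}(e_3)=v_1^2(C_{123}-C_{312}),\qquad\Gamma_{21}(e_3)=v_2^2(C_{213}-C_{312}).$$
Adding them and using (5), we get
$$\Phi:=C_{312}+v_1^2(C_{123}-C_{312})+v_2^2(C_{213}-C_{312})=0.\tag{6}$$
At $p$, the expression $\Phi$ is an analytic function of $(e,\xi)\in O(n)\times O(n)$. It suffices to show that (2) holds at $p$ if $\Phi$ vanishes on a nonempty open set.

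Since $n\ge3$, the numbers $v_1^2$ and $v_2^2$ vary independently. So $C_{312}=0$ for an open set of frames $e$. By analyticity, and by replacing $e_1$ with $-e_1$, this holds for all frames. Thus $C_{kij}=0$ in every $Q$-orthonormal frame whenever $i,j,k$ are distinct.

Differentiate this identity under rotations of the $(i,j)$-plane and of the $(k,i)$-plane. This gives
$$C_{kii}=C_{kjj}=:a_k,\qquad C_{iij}=C_{kkj}=:b_j .$$
Differentiating the first of these under rotation of the $(k,i)$-plane gives $C_{iii}=a_i+2b_i$. Hence, for all indices,
$$C_{kij}=a_k\delta_{ij}+b_i\delta_{jk}+b_j\delta_{ik}.$$
With $a=\sum a_k\theta_k$ and $b=\sum b_k\theta_k$, it follows that $T_j=(a-b)\wedge\theta_j$.

The second Bianchi identity, applied to (1), now gives
$$0=T_i\wedge\theta_j-\theta_i\wedge T_j=2(a-b)\wedge\theta_i\wedge\theta_j$$
for all $i,j$. As $n\ge3$, we get $a=b$. This is (2). ∎

## 5. Sufficiency: proof of (a)

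We use the following variant of the Frobenius theorem, proved in §6.

**Lemma 2.** *Let $du_1,\dots,du_n,\zeta_1,\dots,\zeta_m$ be a coframe on $\mathbb R^n\times P$, where $P$ is any manifold. For each $a$, let $E_a$ be either $\zeta_a$ or $\zeta_a\wedge d\ell_a$, with $\ell_a$ a function of $u$. Suppose the ideal generated by the $E_a$ is closed under $d$.*

*Let $(u(t),z(t))$ be a curve annihilating those $E_a$ which are 1-forms. Assume $\dot u(0)\ne0$ and $d\ell_a(\dot u(0))\ne0$ for every $\ell_a$. Then there is exactly one germ at $u(0)$ of a smooth section $F$ of $\mathbb R^n\times P\to\mathbb R^n$ that contains the curve and satisfies $F^*E_a=0$ for all $a$. It is analytic if the given objects are.*

Assume (2). Then $T_j=0$. By (5), the forms
$$\omega_{ij}=\Gamma_{ij}+L(e_j)\theta_i\qquad(i\neq j)$$
are skew in $i,j$. Since $\tau_i\wedge\theta_i=0$, formula (4) gives $K_{ij}=\eta_{ij}\wedge\tau_j-\omega_{ij}\wedge\tau_i$ for $i\ne j$. Therefore
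$$\boxed{K_{ij}\pm K_{ji}=(\eta_{ij}\pm\omega_{ij})\wedge(\tau_j\mp\tau_i)}\qquad(i<j).\tag{7}$$

On the diagonal, (4) and (5) give $K_{ii}=d\tau_i+\frac12L\wedge\tau_i$. The $Q$-trace of (2) is $d\log\det(g^{-1}Q)=(n+2)L$. Putting $\rho=\det(g^{-1}Q)^{1/(2n+4)}$, we obtain
$$d(\rho\tau_i)=\rho K_{ii}\in\mathcal I.\tag{8}$$

On $\mathbb R^n\times P$, adjoin the forms $du_i-\rho\tau_i$ to $\mathcal I$. By (8) the enlarged ideal is still closed under $d$. By (7) it is generated by
$$\varphi,\qquad\psi,\qquad du_i-\rho\tau_i,\qquad(\eta_{ij}\pm\omega_{ij})\wedge d(u_j\mp u_i)\quad(i<j).$$
In view of the coframe of §3, this is an ideal of the kind in Lemma 2.

Given a noncharacteristic datum $\alpha(t)$, solve the Gauss–Weingarten equations along $\sigma$:
$$\dot y=I\dot\sigma,\qquad\nabla_tI=\nu\circ\alpha(\dot\sigma,\cdot),\qquad\nabla_t\nu=-I\circ\alpha(\dot\sigma,\cdot)^*.\tag{9}$$
These are ordinary differential equations for a curve $y(t)$ and isometries
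$$I\oplus\nu:T_{\sigma(t)}M\oplus\mathbb R^{n-1}\to T_{y(t)}\bar M .$$
The solution is unique up to an isometry of $\bar M$. Together with the frames of $\nu\circ\alpha(t)$ from Lemma 1, it defines a curve $z(t)$ in $P$ annihilating $\varphi$ and $\psi$. Put $u_i(t)=\int_0^t\rho\,\tau_i(\dot\sigma)$. The noncharacteristic condition says exactly that $\dot u_j(0)\mp\dot u_i(0)\neq0$ for $i<j$.

Lemma 2 gives a section containing this curve. On it $du_i=\rho\tau_i$, so $u\mapsto x$ is a local diffeomorphism. Since also $\varphi=\psi=0$, the map $x\mapsto y$ is an embedding. By (9) it realizes the datum.

Conversely, suppose an embedding realizes the datum. After an isometry of $\bar M$, it has a lift containing $z(t)$. By (8), the forms $\rho\tau_i$ on this lift are the differentials of coordinates $u_i$ centred at $p$. So the lift is a section as in Lemma 2, and is unique. The analytic statement also follows from Lemma 2. ∎

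## 6. Proof of Lemma 2

Choose coordinates $(t,w)\in\mathbb R\times\mathbb R^{n-1}$ on the base in which $u(t)=(t,0)$. When $E_a=\zeta_a$, put $\ell_a=t$. For every $a$, the pair $(\ell_a,w)$ is then a coordinate system near $0$. In these coordinates define
$$h^a_s(\ell_a,w)=(\ell_a,sw)\quad(0\le s\le1),\qquad\pi_a=h^a_0 .$$
Choose $A\geq1$ with $|\partial_s(t\circ h_s^a)|\le A|w|$ for all $a$. For small $r$, all these maps preserve the convex set
$$U_r=\{|t|+A|w|\le r\}.$$
Norms below are supremum norms on $U_r$.

Let $H_a\phi=\int_0^1\iota_{\partial_s}(h^a)^*\phi\,ds$ be the homotopy operator of the Poincaré lemma. It satisfies
$$\phi-\pi_a^*\phi=dH_a\phi+H_ad\phi,\qquad H_a(\phi\wedge d\ell_a)=H_a\phi\wedge d\ell_a,\qquad\|H_a\phi\|\le O(r)\|\phi\|.\tag{10}$$
All sections considered below contain the given curve.

**Step 1. For germs of smooth sections, the system $F^*E_a=0$ is equivalent to the $m$ scalar equations**
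$$H_aF^*\zeta_a=0.\tag{11}$$

If $F^*E_a=0$, then $F^*\zeta_a$ is a multiple of $d\ell_a$, and (11) follows.

Conversely, (11) gives $H_aF^*E_a=0$. Also $\pi_a^*F^*E_a=0$, because $F\circ\pi_a$ takes values in the given curve. So $F^*E_a=H_aF^*dE_a$ by (10). Since the ideal is closed under $d$,
$$\max_a\|F^*E_a\|\le O(r)\max_a\|F^*E_a\|.$$
For small $r$, all the $F^*E_a$ therefore vanish.

**Step 2. Solving (11).** Choose functions $z_a$ on $\mathbb R^n\times P$ such that both $z_a$ and $\chi_a=dz_a-\zeta_a$ vanish at the initial point of the curve. Then $(t,w,z_1,\dots,z_m)$ are local coordinates, and a section is given by the functions $F_a=z_a\circ F$. Equation (11) becomes $F=SF$, where
$$(SF)_a=F_a\circ\pi_a+H_aF^*\chi_a .$$
The section $SF$ again contains the curve. The map $S$ loses no derivative, because (10) gives
$$d(SF)_a=\pi_a^*F^*\zeta_a+F^*\chi_a-H_aF^*d\chi_a.\tag{12}$$
The first term on the right depends only on the given curve.

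Fix a large $B$, and consider smooth sections with $\|dF_a\|\le B$ for all $a$. Along them the coefficients of $\chi_a$ are $O(r)$. Any two of them satisfy $\|F-G\|\le O(r)\|dF-dG\|$. So the last two terms of (12) are $O(r)$, and
$$\|dSF-dSG\|\le O(r)\|dF-dG\|,$$
with constants depending on $B$.

For small $r$, the map $S$ therefore preserves this set of sections and is a contraction on it. Start from the section $F^0$ that is independent of $w$. The iterates $F^j=S^jF^0$ converge in $C^1$ to a fixed point. Any two smooth solutions lie in such a set for suitable $B$ and $r$, so their germs agree.

If the given objects are analytic, run the same iteration with $t,w$ complex. The iterates are holomorphic, and hence so is their limit.

**Step 3. Smoothness.** Suppose the iterates are bounded in $C^k(U_r)$, where $k\ge1$. Let $m_j(\lambda)$ be the largest absolute value of a partial derivative of order $k+1$ of a component of $F^j$ on $U_r\cap\{|w|\le\lambda\}$.

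Differentiate (12) $k$ times. The derivatives of $F$ of order $k+1$ enter linearly. In the second term, their coefficients are those of $\chi_a$, which are $O(r)$ independently of $k$. In the third term, they are evaluated at points with $w$-coordinate $sw$ and are multiplied by $\partial_sh^a_s=O(|w|)$. So, for one small $r$ and every $k$,
$$m_{j+1}(\lambda)\le c_k+\tfrac12m_j(\lambda)+c_k\int_0^\lambda m_j ,$$
with $c_k$ independent of $j$.

A bound $m_j(\lambda)\le b\,e^{4c_k\lambda}$ with $b\ge4c_k$ passes from $j$ to $j+1$, and it holds for $j=0$ if $b$ is large. So the iterates are bounded in $C^{k+1}$. By induction they are bounded in every $C^k$, and by Arzelà–Ascoli their limit is smooth. Step 1 finishes the proof. ∎

This completes the proof of both directions of Theorem A.

## 7. Supplement: proof of (c)

Countably many curves $\sigma$ suffice to make every element of $\mathcal G_p$ noncharacteristic along one of them. Fix one, take it as the $t$-axis of coordinates $(t,w)$ on $M$, and consider the embeddings for which it is noncharacteristic.

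Even without (2), formulas (4) and (5) give
$$K_{ij}\pm K_{ji}=(\eta_{ij}\pm\Gamma_{ij})\wedge(\tau_j\mp\tau_i)+(\text{a combination of the }\theta_k\wedge\theta_l).$$
On the lift $F:M\to P$ of an embedding, evaluate this on $(\partial_t,\partial_{w_l})$. Together with $\varphi=\psi=0$, it expresses $\partial_{w_l}F$ as a smooth function of $F$ and $\partial_tF$. So the $k$-jet of $F$ at $p$ is a smooth function of its $k$-jet along $\sigma$.

By Lemma 1 and (9), the $(k+2)$-jet of the embedding and the $k$-jet of its datum therefore determine each other smoothly, up to a bounded number of constants. It remains to count the $k$-jets of realized data. In case (a) they have dimension $N(k+1)$, as required.

In case (b), realized data satisfy (6) along $\sigma$. By §4, the analytic function $\Phi|_{t=0}$ vanishes to finite order at every point of the compact manifold $O(n)\times O(n)$. Cover its zero set by finitely many analytic coordinate boxes $(q,s)\in\mathbb R^{N-1}\times\mathbb R$, on each of which $\partial_s^D\Phi|_{t=0}\neq0$ for some $D\ge1$.

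In one box, consider the real-analytic set of $k$-jets satisfying
$$\Phi(t,q(t),s(t))=O(t^{k+1}).$$
Put $m=\lfloor k/D\rfloor$. For a fixed $k$-jet of $q$, at most $D$ different $m$-jets of $s$ can occur. Indeed, if $s_0,\dots,s_D$ had distinct $m$-jets, then
$$\sum_{i=0}^D\frac{\Phi(t,q(t),s_i(t))}{\prod_{j\ne i}(s_i(t)-s_j(t))}=O(t^{k+1-mD})\longrightarrow0\qquad(t\to0).$$
But this divided difference equals $\partial_s^D\Phi/D!$ at an intermediate point, a contradiction.

The analytic set therefore has dimension at most $N(k+1)-(m+1)\le N(k+1)-k/D$. Taking the largest $D$, which does not depend on $\sigma$, we get $\limsup d_k/k\le N-1/D<N$. ∎

**Remark.** In the arXiv version of [IL], necessity passes through the assertion that $\Gamma_{ij}(e_k)=0$ for distinct $i,j,k$ on every embedding. By (5) this would give $C_{123}=0$, which is too strong when $n=3$. Differentiating the Gauss equation gives
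$$C_{123}=-\langle\alpha(e_1,e_1),(\nabla_{e_1}\alpha)(e_2,e_3)\rangle.$$
For a graph in $\mathbb R^5$, the cubic form $\nabla\alpha$ at a point is arbitrary, while (1) is an open condition on the metric in dimension three. The weaker relation (6) holds for all $n\ge3$ and is all that the proof needs.
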